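\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}

\title{The Leibniz rule for Besov spaces on unimodular Lie groups\\ via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a unimodular Lie group and let $H_t$ be the heat semigroup of a sublaplacian on $G$.
We give a short proof of Feneuil's Leibniz rule for the Besov spaces $B^{p,q}_\alpha(G)$, for every $\alpha>0$, all exponents in $[1,+\infty]$ and any volume growth.
The proof applies Taylor's formula to $t\mapsto H_tf\cdot H_tg$ and works directly with the norm that defines the spaces.
It needs no paraproducts, no interpolation and no other characterization of Besov spaces.
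\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

Throughout, $A\lesssim B$ stands for $A\leq CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$.
The constant $C$ may depend on the group, the vector fields, the exponents and the orders of differentiation. It never depends on the functions or on the times $s,t,\varepsilon,\delta$.
The norm of $L^r=L^r(G)$ is $\|\cdot\|_r$, and $r'$ is the exponent conjugate to $r$.

\subsection{Introduction}

For $\alpha>0$ and $p,q\in[1,+\infty]$, the Euclidean Besov spaces satisfy the classical inequality
\begin{equation}\label{algebra}
\|fg\|_{B^{p,q}_\alpha}\lesssim \|f\|_{B^{p,q}_\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{B^{p,q}_\alpha},
\end{equation}
so that $B^{p,q}_\alpha\cap L^\infty$ is an algebra.
The usual proof goes through Bony's paraproducts (see \cite[Chapter 2]{BCD}).
Mironescu and Russ \cite{MR} gave another one, in which $f$ and $g$ are extended to a half-space and the extensions are multiplied.

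On Lie groups, the analogous question for Sobolev spaces was treated by Coulhon, Russ and Tardivel-Nachef \cite{CRTN}, and Gallagher and Sire \cite{GS} studied Besov algebras under polynomial volume growth.
Feneuil \cite{Fen} then proved \eqref{algebra}, and the more general Theorem \ref{main} below, on every unimodular Lie group.
For $\alpha<1$ he has an argument by first differences.
To reach all $\alpha>0$, he splits $fg$ into three paraproducts and a remainder.
In one of the paraproducts, a power of the sublaplacian falls on a product, and the resulting derivatives are shared between the two factors.
This leads to Besov norms of $f$ and $g$ with intermediate indices.
They are handled by a characterization of the spaces in terms of vector fields and by a complex interpolation theorem, and both of these rest on a series of equivalent norms.

Later extensions have kept the paraproduct method.
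It is used by Bruno, Peloso and Vallarino \cite[Theorem 7.1]{BPV} on groups which need not be unimodular, by Bruno \cite{Bru} for homogeneous spaces, and, in 2026, by Calzi \cite{Cal} on filtered Lie groups and by Bagchi, Garg and Garg \cite{BGG} for the Grushin operator.
These papers also cover Triebel--Lizorkin spaces, which we do not consider.

\smallskip

The present proof rests on one observation.
The Besov norm of $f$ measures the size of the $m$-th time derivative of $H_tf$, for an integer $m>\frac\alpha2$.
If we differentiate $H_tf\cdot H_tg$ in time $2m$ times, then \emph{in every term, one of the two factors has received at least $m$ derivatives}.
That factor is controlled by a Besov norm and the other one by a Lebesgue norm, so no intermediate space appears.
Taylor's formula recovers $fg$ from this derivative of order $2m$, and Hardy's inequality finishes the proof.

\smallskip

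Several ingredients come from earlier work.
The closest idea is that of Bernicot, Coulhon and Frey \cite[Lemma 3.1]{BCF}.
They obtain a decomposition of $fg$ into two paraproducts by differentiating once a product $P_tf\cdot P_tg$ of regularizations, and apply it to Sobolev spaces of order less than $1$ on doubling spaces.
Multiplying two extensions is the point of view of \cite{MR}.
The principle that, when $\alpha>0$, smooth pieces can be summed without any cancellation is classical in $\mathbb R^d$; it underlies Meyer's treatment of composition operators \cite{Mey} (see also \cite[Chapter 2]{BCD}).
Finally, the linear lemmas of Section \ref{sec:heat} are standard and are also needed in \cite{Fen}.
We prove them, so that no result of \cite{Fen} is used.

\subsection{Lie group structure}\label{sec:group}

Let $G$ be a connected unimodular Lie group with Haar measure $dx$.
Fix left-invariant vector fields $X_1,\dots,X_k$ which generate its Lie algebra.
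For a word $I=(i_1,\dots,i_n)$ in $\{1,\dots,k\}$, possibly empty, put $|I|=n$ and $X_I=X_{i_1}\cdots X_{i_n}$.
Let $|x|$ be the Carnot--Carath\'eodory distance from $x$ to the identity, and let $V(\rho)$ be the measure of $\{|x|<\rho\}$.
Set $\Delta=-\sum_{i=1}^kX_i^2$ and $H_t=e^{-t\Delta}$.

We take the following three classical facts from the literature. They are also the starting point of \cite{Fen}.

\begin{itemize}
\item[(A)] (See \cite{VSCC}.) The operators $H_t$ form a symmetric semigroup of contractions on each $L^r$, $1\leq r\leq+\infty$, strongly continuous if $r<+\infty$. They are given by
\begin{equation}\label{kernel}
H_tu(x)=\int_G h_t(y^{-1}x)\,u(y)\,dy,
\end{equation}
where $h_t(x)$ is smooth on $(0,+\infty)\times G$, $h_t(x^{-1})=h_t(x)$ and $\partial_th_t=-\Delta h_t$.

\item[(B)] (See \cite{NSW,Gui}.) There are constants $d$ and $C$ such that $V(\rho)\simeq\rho^d$ for $\rho\leq1$ and $V(\rho)\lesssim e^{C\rho}$ for $\rho\geq1$.

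\item[(C)] (See \cite[Theorems V.4.2, VIII.2.4 and VIII.4.3]{VSCC}; compare \cite[Lemma 3.1]{BPV}.) For each word $I$ there is $c>0$ such that
\[
|X_Ih_t(x)|\lesssim t^{-|I|/2}\,V(\sqrt t)^{-1}e^{-c|x|^2/t}\qquad (x\in G,\ 0<t\leq1).
\]
\end{itemize}

\subsection{Definition of Besov spaces}

Fix $\alpha>0$ and $q\in[1,+\infty]$, and put
\[
m=\lfloor\alpha/2\rfloor+1,\qquad Q_t=(t\Delta)^mH_t .
\]
For a measurable function $b:(0,1)\to[0,+\infty]$, write
\[
\|b\|_*=\big\|t^{-\alpha/2}b(t)\big\|_{L^q((0,1),\,dt/t)} .
\]

\begin{defi}[\cite{Fen}]
For $p\in[1,+\infty]$, the space $B^{p,q}_\alpha=B^{p,q}_\alpha(G)$ is defined by the finiteness of
\[
\|f\|_{B^{p,q}_\alpha}=\|H_{1/2}f\|_p+\big\|\,t\mapsto\|Q_tf\|_p\,\big\|_* .
\]
\end{defi}

\begin{rmq}
In \cite{Fen}, $f$ ranges over a space of distributions $\mathcal S'(G)$ which contains every $L^r$.
In Theorem \ref{main}, $f$ and $g$ belong to Lebesgue spaces by hypothesis, and we shall see that $fg$ does too.
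Hence $H_t$ is always given by \eqref{kernel}, and distributions play no role.
\end{rmq}

\subsection{Statement of the results}

\begin{theo}[Feneuil \cite{Fen}]\label{main}
Let $\alpha>0$, and let the exponents $p,p_1,p_2,p_3,p_4,q\in[1,+\infty]$ satisfy
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}.
\]
If $f\in B^{p_1,q}_\alpha\cap L^{p_3}$ and $g\in B^{p_4,q}_\alpha\cap L^{p_2}$, then $fg\in B^{p,q}_\alpha$ and
\begin{equation}\label{leibniz}
\|fg\|_{B^{p,q}_\alpha}\lesssim\|f\|_{B^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{B^{p_4,q}_\alpha}.
\end{equation}
\end{theo}

\begin{rmq}
The choice $p_1=p_4=p$, $p_2=p_3=+\infty$ gives the algebra property \eqref{algebra} on $G$.
\end{rmq}

\section{Estimates of the heat semigroup}\label{sec:heat}

\subsection{Preliminaries}

We use Taylor's formula, centered at $1$ and evaluated at $0$: for $N\geq1$ and $F\in C^N([0,1])$,
\begin{equation}\label{taylor}
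F(0)=\sum_{n=0}^{N-1}\frac{(-1)^n}{n!}F^{(n)}(1)+\frac1{(N-1)!}\int_0^1(-t)^NF^{(N)}(t)\,\frac{dt}t .
\end{equation}
We also need Hardy's inequality, which is the second estimate below.

\begin{lem}\label{hardy}
For every measurable $b\geq0$ on $(0,1)$,
\[
\int_0^1b(t)\,\frac{dt}t\lesssim\|b\|_*
\qquad\text{and}\qquad
\Big\|\,s\mapsto\int_0^1\min\Big(1,\frac st\Big)^mb(t)\,\frac{dt}t\,\Big\|_*\lesssim\|b\|_* .
\]
\end{lem}

\begin{proof}
The first estimate is H\"older's inequality, since $\alpha>0$.
For the second, write $s^{-\alpha/2}\min(1,s/t)^m=\kappa(s/t)\,t^{-\alpha/2}$ with $\kappa(\rho)=\min(\rho^{-\alpha/2},\rho^{m-\alpha/2})$.
As $0<\frac\alpha2<m$, the function $\kappa$ is integrable on the multiplicative group $((0,+\infty),d\rho/\rho)$, so convolution with $\kappa$ is bounded on $L^q(d\rho/\rho)$.
\end{proof}

\subsection{Estimates for the semigroup}

Let $r\in[1,+\infty]$. One of the exponents $r,r'$ is finite, so (A) gives
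\begin{equation}\label{weak}
\lim_{\varepsilon\to0}\int_G(H_\varepsilon u)\,\varphi=\int_Gu\,\varphi\qquad(u\in L^r,\ \varphi\in L^{r'}).
\end{equation}

\begin{lem}\label{heat}
Let $r\in[1,+\infty]$.
\begin{enumerate}
\item[(i)] If $u\in L^r$, then $H_tu(x)$ is smooth on $(0,+\infty)\times G$, $\partial_tH_tu=-\Delta H_tu$, and for every word $I$,
\[
\|X_IH_tu\|_r\lesssim t^{-|I|/2}\|u\|_r\qquad(0<t\leq2).
\]
In particular $\|(t\Delta)^jH_tu\|_r\lesssim\|u\|_r$ for these $t$ and each integer $j\geq0$.
\item[(ii)] If $w$ is smooth and $X_Iw\in L^r$ for every $I$, then $\Delta^jH_tw=H_t\Delta^jw$ for all $t>0$ and $j\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the semigroup law, it is enough to consider $t\leq1$.

(i) By (B), $V(\rho\sqrt t)\lesssim\rho^de^{C\rho}V(\sqrt t)$ for all $\rho>0$. Therefore
\[
\int_Ge^{-c|x|^2/t}\,dx=\int_0^{\infty}V(\rho\sqrt t)\,2c\rho\,e^{-c\rho^2}\,d\rho\lesssim V(\sqrt t).
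\]
Thus the majorants in (C) belong to $L^1\cap L^\infty$, and $\|X_Ih_t\|_1\lesssim t^{-|I|/2}$.
We may then differentiate \eqref{kernel} under the integral sign.
This gives the heat equation and the identity $X_IH_tu=u*X_Ih_t$, to which we apply Young's inequality.

(ii) By (A), $\Delta_x^j[h_t(y^{-1}x)]=(-\partial_t)^jh_t(x^{-1}y)=\Delta_y^j[h_t(x^{-1}y)]$, so the claim follows from $2j$ integrations by parts in $y$.
These are legitimate because all the products involved are integrable, and $\int_GX_i\phi=0$ whenever $\phi$ is smooth and $\phi,X_i\phi\in L^1$, by right invariance of the measure.
\end{proof}

By (i), part (ii) applies to $w=H_su$ for $u\in L^r$ and $s>0$, and to its derivatives. Hence
\begin{equation}\label{compose}
(\Delta^iH_t)(\Delta^jH_s)u=\Delta^{i+j}H_{t+s}u\qquad(u\in L^r,\ s,t>0).
\end{equation}

\begin{lem}\label{embedding}
Let $p,r\in[1,+\infty]$. If $f\in B^{p,q}_\alpha\cap L^r$, then $\|f\|_p\lesssim\|f\|_{B^{p,q}_\alpha}$.
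\end{lem}

\begin{proof}
Let $0<\varepsilon<1$. Formula \eqref{taylor} with $N=m$ and $F(t)=H_{t+\varepsilon}f(x)$ reads
\[
H_\varepsilon f=\sum_{n=0}^{m-1}\frac1{n!}\,\Delta^nH_{\varepsilon+1/2}\big(H_{1/2}f\big)+\frac1{(m-1)!}\int_0^1H_\varepsilon Q_tf\,\frac{dt}t .
\]
So $\|H_\varepsilon f\|_p\lesssim\|H_{1/2}f\|_p+\int_0^1\|Q_tf\|_p\frac{dt}t\lesssim\|f\|_{B^{p,q}_\alpha}$ by Lemmas \ref{heat} and \ref{hardy}.
By \eqref{weak}, we get $|\int_Gf\varphi|\lesssim\|f\|_{B^{p,q}_\alpha}\|\varphi\|_{p'}$ for all $\varphi\in L^1\cap L^\infty$, which proves the lemma.
\end{proof}

\section{Algebra under pointwise product -- Theorem \ref{main}}

We first estimate the product of two functions regularized at the same scale.

\begin{lem}\label{onescale}
Let $p,r_1,r_2\in[1,+\infty]$ with $\frac1p=\frac1{r_1}+\frac1{r_2}$. For $u\in L^{r_1}$, $v\in L^{r_2}$ and $s,t\in(0,1]$,
\[
\|Q_s(H_tu\cdot H_tv)\|_p\lesssim\min\Big(1,\frac st\Big)^m\|u\|_{r_1}\|v\|_{r_2}.
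\]
\end{lem}

\begin{proof}
Let $w=H_tu\cdot H_tv$.
The $X_i$ are derivations, so $X_Iw$ is a sum of $2^{|I|}$ products $X_JH_tu\cdot X_KH_tv$ with $|J|+|K|=|I|$.
By H\"older's inequality and Lemma \ref{heat}(i),
\[
\|X_Iw\|_p\lesssim t^{-|I|/2}\|u\|_{r_1}\|v\|_{r_2}\qquad\text{for every }I.
\]
Parts (i) and (ii) of Lemma \ref{heat} now give, respectively,
\[
\|Q_sw\|_p\lesssim\|w\|_p\leq\|u\|_{r_1}\|v\|_{r_2}
\qquad\text{and}\qquad
\|Q_sw\|_p=s^m\|H_s\Delta^mw\|_p\lesssim\Big(\frac st\Big)^m\|u\|_{r_1}\|v\|_{r_2}.\qedhere
\]
\end{proof}

From now on, $f$, $g$ and the exponents are as in Theorem \ref{main}, and $R$ denotes the right-hand side of \eqref{leibniz}. Put
\[
b(t)=\|Q_tf\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|Q_tg\|_{p_4}.
\]
The definition of the norms and Lemma \ref{embedding} give
\begin{equation}\label{data}
\|b\|_*\leq R\qquad\text{and}\qquad\|fg\|_p\leq\|f\|_{p_1}\|g\|_{p_2}\lesssim R .
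\end{equation}

\begin{prop}\label{key}
For every $s\in(0,1)$,
\begin{equation}\label{keyineq}
\|Q_s(fg)\|_p\lesssim s^m\|f\|_{p_1}\|g\|_{p_2}+\int_0^1\min\Big(1,\frac st\Big)^mb(t)\,\frac{dt}t .
\end{equation}
\end{prop}

\begin{proof}
Fix $\varepsilon,\delta>0$ and consider
\[
F(t)=H_{3t+\varepsilon}f\cdot H_{3t+\delta}g .
\]
The shifts $\varepsilon,\delta$ make $F$ smooth on $[0,1]\times G$. The factor $3$ provides three copies of $H_t$, which are used separately below.

\begin{enumerate}
\item \textbf{The derivatives of $F$.}
By the heat equation, the product rule in $t$ and \eqref{compose}, for $0<t\leq1$,
\begin{equation}\label{derivatives}
(-t)^nF^{(n)}(t)=3^n\sum_{i+j=n}\binom ni\,H_tu_i\cdot H_tv_j,
\end{equation}
where
\[
u_i=(t\Delta)^iH_{2t}H_\varepsilon f,\qquad v_j=(t\Delta)^jH_{2t}H_\delta g .
\]
Lemma \ref{heat}(i) yields, for all $i$ and $j$,
\begin{equation}\label{low}
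\|u_i\|_{p_1}\lesssim\|f\|_{p_1},\qquad\|u_i\|_{p_3}\lesssim\|f\|_{p_3},\qquad\|v_j\|_{p_2}\lesssim\|g\|_{p_2}.
\end{equation}
If $i\geq m$, then $u_i=(t\Delta)^{i-m}H_tH_\varepsilon(Q_tf)$, and likewise for $v_j$ if $j\geq m$. So the same lemma yields
\begin{equation}\label{high}
\|u_i\|_{p_1}\lesssim\|Q_tf\|_{p_1}\quad\text{if }i\geq m,\qquad\qquad
\|v_j\|_{p_4}\lesssim\|Q_tg\|_{p_4}\quad\text{if }j\geq m .
\end{equation}

\item \textbf{Taylor's formula at order $2m$.}
For $n<2m$, apply Lemma \ref{onescale} with $t=1$ and $(r_1,r_2)=(p_1,p_2)$ to each term of \eqref{derivatives}. By \eqref{low},
\begin{equation}\label{polynomial}
\|Q_sF^{(n)}(1)\|_p\lesssim s^m\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
For $n=2m$, each term of \eqref{derivatives} has $i\geq m$ or $j\geq m$.
By \eqref{low} and \eqref{high}, we have $\|u_i\|_{p_1}\|v_j\|_{p_2}\lesssim b(t)$ in the first case and $\|u_i\|_{p_3}\|v_j\|_{p_4}\lesssim b(t)$ in the second.
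H\"older's inequality and Lemma \ref{onescale}, with the corresponding pair of exponents, give
\begin{equation}\label{remainder}
\|t^{2m}F^{(2m)}(t)\|_p\lesssim b(t),\qquad
\big\|Q_s\big[t^{2m}F^{(2m)}(t)\big]\big\|_p\lesssim\min\Big(1,\frac st\Big)^mb(t).
\end{equation}
Write \eqref{taylor} with $N=2m$ at each point of $G$, and apply $Q_s$.
The kernel of $Q_s$ lies in $L^{p'}$ and $\int_0^1b(t)\frac{dt}t<+\infty$, so the first bound in \eqref{remainder} lets us move $Q_s$ inside the integral.
Minkowski's inequality, \eqref{polynomial} and the second bound in \eqref{remainder} then prove \eqref{keyineq} with $F(0)=H_\varepsilon f\cdot H_\delta g$ in place of $fg$ on the left, uniformly in $\varepsilon$ and $\delta$.

\item \textbf{Removal of the shifts.}
Let $\varphi\in L^{p'}$. Since $\varphi H_\delta g\in L^{p_1'}$ and $\varphi f\in L^{p_2'}$, two applications of \eqref{weak} give
\[
\lim_{\delta\to0}\,\lim_{\varepsilon\to0}\int_GH_\varepsilon f\cdot H_\delta g\cdot\varphi
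=\lim_{\delta\to0}\int_Gf\cdot H_\delta g\cdot\varphi=\int_Gfg\,\varphi .
\]
With $\varphi(y)=s^m(\Delta^mh_s)(y^{-1}x)$, this says that $Q_s(fg)(x)=\lim_\delta\lim_\varepsilon Q_s(H_\varepsilon f\cdot H_\delta g)(x)$ for every $x\in G$.
Pointwise limits preserve bounds in $L^p$ (by Fatou's lemma if $p<+\infty$), and \eqref{keyineq} follows.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the norm $\|\cdot\|_*$ of both sides of \eqref{keyineq} in the variable $s$.
We have $\|s\mapsto s^m\|_*<+\infty$ because $m>\frac\alpha2$, and the integral is handled by Lemma \ref{hardy}.
Since $\|H_{1/2}(fg)\|_p\leq\|fg\|_p$, we conclude from \eqref{data} that
\[
\|fg\|_{B^{p,q}_\alpha}\lesssim\|f\|_{p_1}\|g\|_{p_2}+\|b\|_*\lesssim R.\qedhere
\]
\end{proof}

\end{document}
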